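\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Central Bragg peaks of approximate lattices via moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bj\"orklund and Hartnick that the central $(1-\epsilon)$-Bragg peaks of an aligned uniform approximate lattice are relatively dense. Meyer's structure theory, on which earlier proofs rest, is replaced by a moment estimate. A large region without peaks would make the $k$-th moment of a certain trigonometric polynomial exponentially small, and this is incompatible with the polynomial growth of sumsets. We do not need the hypothesis of uniformly large fibers, so the theorem applies to every uniform approximate lattice in a $1$-connected nilpotent Lie group.
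\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim and scope}
The subject of this article is the main theorem of Bj\"orklund and Hartnick in \cite{BH}. It says that the diffraction of a uniform approximate lattice, taken in the direction of a suitable central subgroup, has a relatively dense set of Bragg peaks of almost maximal intensity. For abelian groups the result is due to Strungaru \cite{St05, St13}.

All proofs that we know of, including those in the abelian case, depend on the structure theory of Meyer sets. They use either the theorem that Meyer sets are harmonious or the theorem that they are contained in model sets \cite{Meyer, Moody}. Our aim is to show that neither is needed. We deduce the theorem from the definition of an approximate lattice by counting the frequencies of a trigonometric polynomial.

\subsection{General setting: Fiber densities in central extensions}
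Let $G$ be a locally compact second countable group. A subset $A \subset G$ is \emph{uniformly discrete} if $e$ is isolated in $A^{-1}A$. A \emph{uniform approximate lattice} \cite{BH1} is a symmetric set $\Lambda \subset G$ containing $e$ such that every power $\Lambda^k$ is uniformly discrete and $G = \Lambda K$ for some compact set $K$. Its \emph{hull} $\Omega_\Lambda$ is the closure of $\{g\Lambda \mid g \in G\}$ in the Chabauty--Fell topology, and is a compact $G$-space.

Let $Z \cong \R^n$ be a closed central subgroup of $G$, which we write additively. Let $\pi: G \to Q := G/Z$ be the quotient map and $s: Q \to G$ a Borel section. We assume throughout that $\Lambda$ is \emph{$Z$-aligned}, i.e.\ that $\pi(\Lambda)$ is uniformly discrete, and that $\nu$ is a $G$-invariant probability measure on $\Omega_\Lambda$.

We identify $\xi \in \R^n$ with the character $z \mapsto e^{i\langle \xi, z\rangle}$ of $Z$. Balls in $\R^n$ are closed, $B_T$ is the ball of radius $T$ about $0$, and $|B|$ is the volume of $B$. Left Haar measures are normalized by $m_G(Bs(V)) = |B|\, m_Q(V)$ for Borel sets $B \subset Z$ and $V \subset Q$. The \emph{fiber} of $P \in \Omega_\Lambda$ over $q \in Q$ is $P_q := \{z \in Z \mid zs(q) \in P\}$, and its \emph{twisted density} is
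\begin{equation}\label{Density}
D_\xi(P,q) := \lim_{T \to \infty} \frac{1}{|B_T|} \sum_{z \in P_q \cap B_T} e^{-i\langle \xi, z\rangle}.
\end{equation}
The next proposition gives a meaning to the intensity of a peak. It is established in \cite{BH} under additional hypotheses, and we include a proof in our setting.

\begin{proposition}[Intensities]\label{IntroCoefficients}
Let $\xi \in \widehat Z$.
\begin{enumerate}[(i)]
\item For $\nu$-almost every $P$ the limit \eqref{Density} exists for all $q \in Q$.
\item There is a constant $c_\xi \geq 0$ such that for all Borel sets $V \subset Q$,
\begin{equation}\label{Coefficient}
\int_{\Omega_\Lambda} \sum_{q \in \pi(P) \cap V} |D_\xi(P,q)|^2 \, d\nu(P) = c_\xi \cdot m_Q(V).
\end{equation}
\item The number $c_\xi$ is the mass of the central diffraction measure at $\xi$. If $c_\xi > 0$, then $\xi$ is an eigenvalue of $Z$ in $L^2(\Omega_\Lambda, \nu)$.
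\end{enumerate}
\end{proposition}

The central diffraction measure is recalled in Section \ref{SecDiffraction}. Equation \eqref{Coefficient} is the definition of $c_\xi$ in \cite[Section 7.4]{BH}, with indicator functions in place of continuous test functions. Our $c_0$ is called $c_1$ there.

\subsection{Central Bragg peaks}
Following \cite{BH}, we call $\xi$ a \emph{central $(1-\epsilon)$-Bragg peak} if $c_\xi \geq (1-\epsilon)c_0$.

\begin{theorem}[Central Bragg peaks are relatively dense]\label{IntroBragg}
Let $\Lambda \subset G$ be a $Z$-aligned uniform approximate lattice and let $\epsilon \in (0,1)$. Then there exists $R > 0$ such that, for every $G$-invariant probability measure $\nu$ on $\Omega_\Lambda$, we have $c_0 > 0$ and every ball of radius $R$ in $\widehat Z$ contains a central $(1-\epsilon)$-Bragg peak.
\end{theorem}

This contains \cite[Theorem 1.7]{BH}, where $G$ is also assumed to be connected and $\Lambda$ to have uniformly large fibers. In nilpotent Lie groups the remaining hypotheses hold automatically.

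\begin{corollary}[Nilpotent Lie groups]\label{IntroNilpotent}
Let $\Lambda$ be a uniform approximate lattice in a $1$-connected nilpotent Lie group $G$ with center $Z$. Then $\Lambda$ is $Z$-aligned and $\Omega_\Lambda$ carries an invariant probability measure. For every such measure and every $\epsilon \in (0,1)$, the central $(1-\epsilon)$-Bragg peaks are relatively dense in $\widehat Z$.
\end{corollary}

\subsection{Method of proof and relation to earlier work}
The proof in \cite{BH} constructs a horizontal factor of the hull, establishes the existence and equivariance of the densities $D_\xi$, and introduces a Palm measure. It then invokes Meyer's theorem to find characters which are uniformly close to $1$ on $E := \Lambda^2 \cap Z$. The same characters appear in \cite{St13} and in the more recent work \cite{BH3}, while \cite{St21} obtains them from a model set. Once such characters are available it is easy to see that they are peaks. The substance of these proofs lies in Meyer's theorem.

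We proceed differently. The part of $P$ lying over a small open subset of $Q$ is a stationary point set in $\R^n$ whose differences belong to $E$. Its expected diffraction intensity in the ball $B_T$ is a non-negative trigonometric polynomial $p$ with frequencies in $E$. Since the sumsets of $E$ grow polynomially, the mean value of $p^k$ decays at most polynomially in $k$. This mean value can be computed near any prescribed point, at a scale which does not depend on $T$, and so $p$ must come close to its maximum near that point. A compactness argument lets $T$ tend to infinity.

We have not found this argument in the literature, but its ingredients are familiar. Playing return probabilities against growth is the usual way to verify Kesten's criterion \cite{Kesten} for groups of subexponential growth. Band-limited test functions with a quadratic weight come from proofs of Ingham's inequality \cite{Ingham, BKL}. Lemma \ref{Averaging} is the standard smoothing step in work on the Bombieri--Taylor conjecture \cite{Hof, Lenz, BH}. Small subsets of $Q$ are used in \cite[Sections 7--8]{BH} to compute norms, and Lemma \ref{Basic} collects standard facts which can be found in \cite{BH1, BH}.

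\subsection{Organization of the article}
Section \ref{SecMoments} contains the moment estimate. We apply it to stationary point sets in Section \ref{SecStationary} and deduce Theorem \ref{IntroBragg} in Section \ref{SecFiber}. Section \ref{SecDiffraction} proves Proposition \ref{IntroCoefficients}. It serves only to justify and interpret the definition of $c_\xi$, and it is the only place where the ergodic theorem and Bochner's theorem are used. Corollary \ref{IntroNilpotent} is proved in Appendix \ref{AppNilpotent}. Appendix \ref{AppMeyer}, which is not needed elsewhere, recovers Meyer's theorem from the moment estimate.

\section{Large values of trigonometric polynomials}\label{SecMoments}

\begin{convention}\label{ConventionE}
In this section and the next, $E \subset \R^n$ is a uniformly discrete set which contains $0$ and satisfies $E + E \subset E + F$ for some finite set $F$. We write $kE$ for the $k$-fold sumset, and we put $\widehat u(\omega) := \int u(x)e^{i\langle \omega, x\rangle}\,dx$.
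\end{convention}

For a trigonometric polynomial $p(\xi) = \sum_z a_z e^{i\langle \xi, z\rangle}$ we denote by $M(p) := a_0$ its mean value. The $z$ with $a_z \neq 0$ are its \emph{frequencies}. Since $a_z$ is the mean value of $p(\xi)e^{-i\langle \xi, z\rangle}$, we have $|a_z| \leq M(p)$ whenever $p \geq 0$.

\begin{lemma}[Peak lemma]\label{Peak}
For all $A > 0$ and $\epsilon \in (0,1)$ there exists $R = R(E, A, \epsilon)$ with the following property. Let $T \geq 1$ and let $p$ be a trigonometric polynomial with frequencies in $E \cap B_{2T}$ such that
\[
0 \leq p \leq p(0) = 1 \quad \text{and} \quad M(p) \leq AT^{-n}.
\]
Then every ball of radius $R$ contains a point at which $p > 1-\epsilon$.
\end{lemma}

\begin{proof}
We first bound $M(p^k)$ from below. By induction $kE \subset E + (k-1)F$, and $(k-1)F$ has at most $k^{\# F}$ elements because addition is commutative. There is a constant $C$ such that every ball of radius $t \geq 1$ contains at most $Ct^n$ points of $E$. Hence $kE$ is locally finite, and $p^k$ has at most $Ck^{\# F}(2kT)^n$ frequencies. Its coefficients sum to $1$ and are bounded by $M(p^k)$, so
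\begin{equation}\label{Lower}
M(p^k) \;\geq\; \frac{1}{Ck^{\# F}(2kT)^n} \;\geq\; \delta_k M(p), \quad \text{where } \delta_k := \frac{1}{2^n AC\, k^{n + \# F}}.
\end{equation}

Now fix $k$ so large that $(1-\epsilon)^{k-1} < \delta_k$, and then $r > 0$ such that $kE \cap B_r = \{0\}$. Let $\phi := |\widehat\psi|^2$, where $\psi$ is smooth, supported in $B_{r/2}$ and normalized so that $\int \phi = 1$. Put $L := \int |\omega|^2\phi(\omega)\,d\omega$ and choose $R$ with
\begin{equation}\label{ChoiceR}
(1-\epsilon)^{k-1} + L/R^2 < \delta_k.
\end{equation}
None of these choices depends on $p$ or $T$.

Suppose that $p \leq 1-\epsilon$ on $\xi_0 + B_R$. Considering the cases $|\omega| \leq R$ and $|\omega| > R$ separately, we see that
\[
p(\xi_0 + \omega)^k \;\leq\; \big((1-\epsilon)^{k-1} + |\omega|^2/R^2\big)\, p(\xi_0 + \omega) \quad (\omega \in \R^n).
\]
We integrate this inequality against $\phi$. The Fourier transforms of $\phi$ and $|\omega|^2\phi$ are supported in $B_r$, and the frequencies of $p$ and $p^k$ lie in $kE$. Thus only the constant terms contribute, and we obtain
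\[
M(p^k) \;\leq\; \big((1-\epsilon)^{k-1} + L/R^2\big)\, M(p).
\]
Since $M(p) > 0$, this contradicts \eqref{Lower} and \eqref{ChoiceR}.
\end{proof}

\section{Bragg peaks of stationary point sets}\label{SecStationary}

\subsection{Finite-volume intensities}
Let $\R^n$ act measurably on a probability space $(\Omega, \nu)$, preserving $\nu$. We write $\E$ for the integral and $\|\cdot\|$ for the $L^2$-norm with respect to $\nu$. Suppose that to each $P \in \Omega$ is assigned a possibly empty set $X(P) \subset \R^n$, that $\#(X \cap B)$ is measurable for all Borel sets $B$, and that for some $\rho \geq 0$,
\begin{equation}\label{Stationary}
X(t.P) = X(P) + t, \qquad X(P) - X(P) \subset E, \qquad \E\,\#(X \cap B) = \rho\,|B|.
\end{equation}
Each $X(P)$ lies in a translate of $E$. Hence $X[u] := \sum_{x \in X} u(x)$ is a bounded function on $\Omega$ for every bounded Borel function $u$ of compact support. Put $\chi_\xi(x) := e^{-i\langle \xi, x\rangle}$ and $\beta_T := 1_{B_T}/|B_T|$, and define for $T \geq 1$
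\[
f_{T,\xi} := X[\chi_\xi\beta_T] \quad \text{and} \quad I_T(\xi) := \|f_{T,\xi}\|^2.
\]

\begin{lemma}[Averaging]\label{Averaging}
Let $\psi$ be a bounded probability density of compact support. As $T \to \infty$ we have, uniformly in $P$ and $\xi$,
\[
f_{T,\xi}(P) + o(1) \;=\; X[\chi_\xi \cdot(\beta_T * \psi)](P) \;=\; \frac{1}{|B_T|}\int_{B_T} \chi_\xi(t)\, X[\chi_\xi\psi]((-t).P)\,dt.
\]
\end{lemma}

\begin{proof}
The integrand equals $\sum_{x \in X(P)}\chi_\xi(x)\psi(x-t)$, which gives the second equality. If $\psi$ is supported in $B_S$, then $|\beta_T * \psi - \beta_T|$ is at most $1/|B_T|$ and vanishes outside the shell $B_{T+S} \setminus B_{T-S}$. By uniform discreteness this shell contains $O(T^{n-1})$ points of $X(P)$, which gives the first equality.
\end{proof}

Take $\psi = \beta_S$. The triangle inequality and the invariance of $\nu$ show that for each fixed $S \geq 1$,
\begin{equation}\label{Monotone}
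I_T(\xi)^{1/2} \leq I_S(\xi)^{1/2} + o(1) \quad \text{as } T \to \infty, \text{ uniformly in } \xi.
\end{equation}
In particular, $I(\xi) := \lim_{T} I_T(\xi)$ exists and equals $\inf_S I_S(\xi)$.

\subsection{Peaks in the infinite-volume limit}

\begin{proposition}[Peaks of stationary point sets]\label{AbelianPeaks}
Suppose that $\rho \geq \rho_0 > 0$ and let $\epsilon \in (0,1)$. Then $I(0) \geq \rho^2$, and there exists $R = R(E, \rho_0, \epsilon)$ such that every ball of radius $R$ contains a point $\xi$ with $I(\xi) \geq (1-\epsilon)I(0)$.
\end{proposition}

\begin{proof}
Expanding the square yields $I_T(\xi) = \sum_{z \in E \cap B_{2T}} a_z e^{i\langle \xi, z\rangle}$, where
\begin{equation}\label{Expansion}
a_z = |B_T|^{-2}\; \E\,\#\{(x,y) \mid x, y \in X \cap B_T,\ y - x = z\} \geq 0.
\end{equation}
Thus $0 \leq I_T \leq I_T(0)$ and $M(I_T) = \rho/|B_T|$. Moreover $I_T(0) \geq (\E f_{T,0})^2 = \rho^2$, so $I(0) \geq \rho^2$. It follows that $p := I_T/I_T(0)$ satisfies the hypotheses of Lemma \ref{Peak} with $A := 1/(\rho_0|B_1|)$.

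Fix a ball of radius $R(E, A, \epsilon)$. For each $T$ it contains a point $\xi_T$ with
\[
I_T(\xi_T) \;\geq\; (1-\epsilon)I_T(0) \;\geq\; (1-\epsilon)I(0).
\]
Along some sequence $T \to \infty$ the points $\xi_T$ converge to a point $\xi$ of the ball. Since $I_S$ is continuous, \eqref{Monotone} gives $I_S(\xi) \geq (1-\epsilon)I(0)$ for every $S$. Now take the infimum over $S$.
\end{proof}

\section{Reduction to a single fiber}\label{SecFiber}

We return to the setting of the introduction and fix a compact set $K$ with $G = \Lambda K$.

\begin{lemma}\label{Basic}
\begin{enumerate}[(i)]
\item Every $P \in \Omega_\Lambda$ satisfies $P^{-1}P \subset \Lambda^2$ and meets $K^{-1}$.
\item The set $E := \Lambda^2 \cap Z$ satisfies Convention \ref{ConventionE}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both properties hold for the translates $g\Lambda$. They pass to Chabauty--Fell limits because $\Lambda^2$ is closed and $K^{-1}$ is compact.

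(ii) Clearly $E$ is uniformly discrete and contains $0$. We have $\Lambda^4 \subset \Lambda(\Lambda^5 \cap K)$, so $E+E$ is covered by the finitely many sets $\Lambda g \cap Z$ with $g \in \Lambda^5 \cap K$. Any two points in one of these sets differ by an element of $E$. To obtain $F$, choose one point from each non-empty set.
\end{proof}

Call a relatively compact Borel set $V \subset Q$ \emph{small} if $V^{-1}V \cap \pi(\Lambda^2) \subset \{e\}$. Since $\Lambda$ is aligned, every point of $Q$ has a small open neighbourhood. If $V$ is small and $P \in \Omega_\Lambda$, then $\pi(P) \cap V$ has at most one element by Lemma \ref{Basic}(i). We define
\[
X(P) := \begin{cases} P_q & \text{if } \pi(P) \cap V = \{q\},\\ \emptyset & \text{if } \pi(P) \cap V = \emptyset. \end{cases}
\]

\begin{lemma}[The fiber over a small set]\label{Fiber}
The random set $X$ satisfies \eqref{Stationary} for the action of $Z$ on $(\Omega_\Lambda, \nu)$, with $\rho \geq m_Q(V)/m_G(K^{-1})$.
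\end{lemma}

\begin{proof}
We have $X(zP) = X(P) + z$ and $X(P) - X(P) \subset P^{-1}P \cap Z \subset E$, since $Z$ is central. The counting functions $P \mapsto \#(P \cap W)$ are Borel for Borel sets $W \subset G$. The measure $W \mapsto \E\,\#(P \cap W)$ is left-invariant, and by Lemma \ref{Basic}(i) it is finite on compact sets and gives $K^{-1}$ mass at least $1$. It therefore equals $\iota\, m_G$ for some $\iota \geq 1/m_G(K^{-1})$. Finally, $\#(X(P) \cap B) = \#(P \cap Bs(V))$ has expectation $\iota\, m_Q(V)|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroBragg}]
Fix a non-empty small open set $V$. If $\pi(P) \cap V = \{q\}$, then $f_{T,\xi}(P)$ is the average appearing in \eqref{Density}, and otherwise it is $0$. These functions are uniformly bounded, so the definition \eqref{Coefficient} of $c_\xi$ reads
\[
c_\xi \cdot m_Q(V) = \lim_{T \to \infty}\|f_{T,\xi}\|^2 = I(\xi).
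\]
The theorem now follows from Proposition \ref{AbelianPeaks} with $\rho_0 := m_Q(V)/m_G(K^{-1})$. Neither $E$ nor $\rho_0$ depends on $\nu$.
\end{proof}

\section{Fiber densities and central diffraction}\label{SecDiffraction}

In this section we prove Proposition \ref{IntroCoefficients}. Let $V$ be a small set and let $X$ be the associated random set. Fix $\xi$ and a probability density $\psi \in C_c(Z)$.

\subsection{Existence of the densities}
Wiener's ergodic theorem \cite{Wiener} states that, for a probability measure preserving action of $\R^n$, the averages of an integrable function over $B_T$ converge almost everywhere to an invariant function. We apply it to the action $t.(P,w) := (tP, \overline{\chi_\xi(t)}w)$ on the product of $\Omega_\Lambda$ with the unit circle, and to the function $(P,w) \mapsto w\,X[\chi_\xi\psi](P)$. By Lemma \ref{Averaging} we find that $f_{T,\xi}$ converges almost everywhere to a function $f_\xi$ with
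\begin{equation}\label{Eigenfunction}
f_\xi(z^{-1}P) = e^{i\langle \xi, z\rangle}f_\xi(P) \quad \text{and} \quad \|f_\xi\|^2 = I(\xi).
\end{equation}
Since countably many small sets cover $Q$, this proves Part (i).

\subsection{Atoms of the central diffraction}
For $g \in G$ the measure $W \mapsto \E\,\#\{x \in P \cap W \mid xg \in P\}$ is left-invariant and finite on compact sets. It thus equals $\gamma(g)m_G$ for some $\gamma(g) \geq 0$, and $\gamma$ vanishes outside $\Lambda^2$. If $h$ is a Borel function on $G$ such that $\sum_{x \in P}|h(x)|$ is bounded in $P$, then expanding the square gives
\begin{equation}\label{Autocorrelation}
\E\,\Big|\sum_{x \in P}h(x)\Big|^2 = \sum_{g \in \Lambda^2}\gamma(g)\int_G \overline{h(x)}h(xg)\,dm_G(x).
\end{equation}
This identifies $\sum_g \gamma(g)\delta_g$ as the \emph{auto-correlation measure} of $\nu$. Let $\eta$ be its restriction to $Z$, which is denoted $\eta_e$ in \cite{BH}.

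Given $u \in C_c(Z)$, apply \eqref{Autocorrelation} to $h(zs(q)) := u(z)1_V(q)$. As $V$ is small, only $g \in Z$ contribute, and so
\begin{equation}\label{CentralAutocorrelation}
\|X[u]\|^2 = m_Q(V)\sum_{z \in E}\gamma(z)\int_Z \overline{u(x)}u(x+z)\,dx.
\end{equation}
Taking $V$ of positive measure, we see that $\eta$ is positive definite. By Bochner's theorem for measures \cite[Theorem 4.5]{BF} there is a unique positive Radon measure $\widehat\eta$ such that the sum in \eqref{CentralAutocorrelation} equals $\int|\widehat u|^2\,d\widehat\eta$ for all $u \in C_c(Z)$. This is the \emph{central diffraction measure}. It is even because $\eta$ is real, so the sign convention for $\widehat u$ plays no role.

Now take $u = \chi_\xi\cdot(\beta_T * \psi)$. Lemma \ref{Averaging} and dominated convergence yield
\[
I(\xi) = m_Q(V)\lim_{T \to \infty}\int|\widehat{\beta_T}(\omega - \xi)|^2\,|\widehat\psi(\omega - \xi)|^2\,d\widehat\eta(\omega) = m_Q(V)\,\widehat\eta(\{\xi\}).
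\]
Here we used that $|\widehat{\beta_T}| \leq 1$, that $\widehat{\beta_T} \to 1_{\{0\}}$ pointwise, and that $\widehat\psi(0) = 1$. For small $V$ the left-hand side of \eqref{Coefficient} is $\|f_\xi\|^2 = I(\xi)$, so \eqref{Coefficient} holds with $c_\xi := \widehat\eta(\{\xi\})$. It then holds for all Borel sets, since these are countable disjoint unions of small sets. If $c_\xi > 0$ and $m_Q(V) > 0$, then $f_\xi$ is a non-zero eigenfunction by \eqref{Eigenfunction}. This proves Parts (ii) and (iii). \qed

\appendix

\section{Alignment in nilpotent Lie groups}\label{AppNilpotent}

In \cite{BH}, alignment with the center is deduced from Machado's embedding theorem \cite{Machado1}. A direct commutator argument suffices. Arguments of this kind are classical for lattices \cite{Raghunathan}, and they are applied to approximate lattices in \cite[Appendix B]{BH} and \cite{Machado2}.

\begin{proof}[Proof of Corollary \ref{IntroNilpotent}]
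An invariant measure exists because $G$ is amenable and $\Omega_\Lambda$ is compact. Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak z$ its center. Recall that $\exp: \mathfrak g \to G$ is a diffeomorphism and that $Z = \exp\mathfrak z \cong \R^n$. In view of Theorem \ref{IntroBragg} it remains to show that $e$ is isolated in $\pi(\Lambda^2)$.

Suppose that $Y \in \mathfrak g$ is fixed by $\Ad(\Lambda)$. Since $G = K^{-1}\Lambda$, the orbit $\Ad(G)Y$ is bounded. For each $W \in \mathfrak g$ the polynomial $t \mapsto e^{t\ad W}Y$ is therefore constant, so $Y \in \mathfrak z$. As $\mathfrak g$ is finite-dimensional, there is a finite set $S \subset \Lambda$ such that the common fixed space of $\Ad(S)$ is $\mathfrak z$. The centralizer of $S$ in $G$ is then $Z$.

For $\lambda \in S$ the commutator $g\lambda g^{-1}\lambda^{-1}$ is a continuous function of $\pi(g)$, and it is trivial when $\pi(g) = e$. If $g \in \Lambda^2$, then it lies in the discrete set $\Lambda^6$. Hence every $g \in \Lambda^2$ with $\pi(g)$ sufficiently close to $e$ centralizes $S$, and so $\pi(g) = e$.
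\end{proof}

\section{Recovering Meyer's theorem}\label{AppMeyer}

The proof in \cite{BH} also exhibits a set of peaks which does not depend on $\nu$, namely the $\epsilon$-dual
\[
E^\epsilon := \{\xi \mid |\chi_\xi - 1| \leq \epsilon \text{ on } E\}.
\]
This information is not lost in our approach. By \eqref{Expansion} we have $I_T(\xi) \geq (1-\epsilon)I_T(0)$ for all $\xi \in E^\epsilon$, so these characters are central $(1-\epsilon)$-Bragg peaks. Under the hypotheses of \cite{BH} the set $E \supset \Lambda \cap Z$ is relatively dense, and the following theorem of Meyer \cite{Meyer} applies.

\begin{proposition}[Meyer]
Let $E$ be as in Convention \ref{ConventionE}, and assume that $E$ is symmetric and relatively dense. Then $E^\epsilon$ is relatively dense for every $\epsilon > 0$.
\end{proposition}

\begin{proof}
For $T \geq 1$ put $Y := 2E \cap B_T$ and $Y' := E \cap B_{T/2}$. Both cardinalities are comparable to $T^n$, so $\# Y \leq C\,\# Y'$ with $C$ independent of $T$. Let $m(\xi)$ be the average of $\chi_\xi$ over $Y$. The polynomial $p := |m|^2$ has frequencies in $4E \cap B_{2T}$ and mean value $1/\# Y$. The set $4E$ satisfies Convention \ref{ConventionE}, because $8E \subset E + 7F$ is locally finite.

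Given $\delta \in (0,1)$, Lemma \ref{Peak} provides a radius $R$, independent of $T$, such that any given ball of radius $R$ contains a point $\xi = \xi_T$ with
\[
\sum_{y \in Y}|\chi_\xi(y) - m(\xi)|^2 = (1 - p(\xi))\,\# Y < \delta\,\# Y.
\]
If $x \in Y'$, then both $Y'$ and $Y' + x$ are contained in $Y$, and hence
\[
\# Y' \cdot |\chi_\xi(x) - 1|^2 = \sum_{y \in Y'}|\chi_\xi(y+x) - \chi_\xi(y)|^2 \leq 4\delta\,\# Y.
\]
If $4C\delta \leq \epsilon^2$, then every cluster point of $\xi_T$ as $T \to \infty$ lies in $E^\epsilon$.
\end{proof}

\end{document}
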